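\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Holomorphic Cartan geometries and locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}[1]{\mathbb{P}^{#1}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieH}{\mathfrak{h}}
\newcommand{\LieP}{\mathfrak{p}}
\newcommand{\LieS}{\mathfrak{s}}
\newcommand{\LieU}{\mathfrak{u}}
\newcommand{\LieZ}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

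\begin{abstract}
We prove a uniformization theorem for smooth projective varieties with holomorphic Cartan geometries of arbitrary curvature and torsion, whose model need not be reductive. Under a linear inequality on the characters of the model, the universal cover is the product of a flag variety, a vector space and a bounded symmetric domain. The inequality holds for every model of Picard number at most one. No condition on the model is needed when the base of the Iitaka fibration, on a suitable finite cover, has Picard number one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}

A \emph{locally symmetric variety} is a compact complex manifold whose universal cover is a bounded symmetric domain, possibly a point. An \emph{abelian scheme} is a smooth projective family of abelian varieties with a section. Manifolds are connected throughout.

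Biswas and McKay \cite[Theorem 2]{BM16} proved that a holomorphic Cartan geometry on a smooth projective variety drops, along a bundle of flag varieties, to a geometry on a smooth projective variety without rational curves. It remains to say what the varieties without rational curves are. We expect all of them to be finitely covered by abelian schemes over locally symmetric varieties.

The difficulty is that a curved geometry has no developing map and no monodromy. If the model is not reductive, the geometry also has no evident relation to a K\"ahler--Einstein metric. We overcome this for the \emph{balanced} models, defined by a linear inequality on characters in section~\ref{section:definitions}. On page~\pageref{proof:main} we will prove:

\begin{theorem}\label{thm:main}
Let \(M\) be a smooth projective variety without rational curves, carrying a holomorphic Cartan geometry modelled on a complex homogeneous space \((X,G)\). A finite unramified cover of \(M\) is an abelian scheme over a smooth projective variety \(B\) with ample canonical bundle. The base \(B\) is a locally symmetric variety in each of the following cases:
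\begin{enumerate}
\item\label{case:balanced} \((X,G)\) is balanced;
\item\label{case:picard} \(B\) has Picard number one;
\item\label{case:sl2} every simple factor of a Levi subalgebra of the Lie algebra of \(G\) is \(\mathfrak{sl}_2\);
\item\label{case:low} \(M\) has general type, or has dimension at most three.
\end{enumerate}
\end{theorem}

Here the cover is taken large enough that the structure group has connected algebraic hull, as in subsection~\ref{subsection:characters}. There is no hypothesis on curvature or torsion, and \(G\) need not be reductive or algebraic. The existence of the abelian scheme follows by familiar arguments from the abundance theorem, proved in the recent preprints \cite{OpenAI,HJL}. Our contribution is the identification of \(B\).

\begin{proposition}\label{prop:examples}
The following models are balanced:
\begin{enumerate}
\item models of character rank at most one, which include all quotients \(X=G/H\) of connected linear algebraic groups with \(\operatorname{Pic}X\) of rank at most one;
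\item models whose canonical class is that of a flag quotient, which include all flag varieties;
\item products of balanced models.
\end{enumerate}
\end{proposition}

The terms are defined in section~\ref{section:definitions}, and the proof is on page~\pageref{proof:examples}. For example, systems of higher order ordinary differential equations have Cartan geometries \cite{DKM} with
\[
G=(\SL_2\times\GL_m)\ltimes(\Sym^k\C^2\otimes\C^m),
\]
where \(H\) is the product of a Borel subgroup of \(\SL_2\) with \(\GL_m\). These geometries are not parabolic and usually have torsion. Their models have character rank one.

On page~\pageref{proof:cover} we will prove:

\begin{corollary}\label{cor:cover}
Let \(M\) be a smooth projective variety with a holomorphic \((X,G)\)-geometry. Suppose that the geometry to which it drops falls under one of the cases of Theorem~\ref{thm:main}, or that \((X,G)\) has character rank at most one. Then the universal cover of \(M\) is biholomorphic to the product of a flag variety, a complex vector space and a bounded symmetric domain.
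\end{corollary}

This falls short of the full classification. Unbalanced models exist (Example~\ref{example:unbalanced}), and for them we do not settle the case in which \(B\) has Picard number two or more. We also do not determine which abelian schemes over \(B\) occur.

\subsection{Recognizing symmetric factors}

The last step of the proof is a criterion which makes no reference to Cartan geometries. Suppose that \(B\) has ample canonical bundle, and give it its K\"ahler--Einstein metric \cite{Yau}. Let \(V\to B\) be a vector bundle with a holomorphic connection. On \(V\)-valued tensors, write \(\nabla\) for the \((1,0)\) part of the product of that connection with the Levi-Civita connection. On page~\pageref{proof:criterion} we will prove:

\begin{theorem}\label{thm:criterion}
For any holomorphic bundle maps \(\iota\colon T^*B\to V\) and \(\rho\colon V\to TB\), the tensor
\[
\tau(u,v;x,y)=y\bigl(\rho\,(\nabla^2\iota)(u,v)\,x\bigr),
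\qquad u,v\in TB,\quad x,y\in T^*B,
\]
is parallel. If \(\tau\) is symmetric in \(u,v\), then every de Rham factor of the universal cover of \(B\) on which \(\tau\) is not zero is a bounded symmetric domain.
\end{theorem}

\section{Definitions}\label{section:definitions}

\subsection{Cartan geometries}

Let \(X=G/H\) be a connected complex homogeneous space, and let \(\LieH\subset\LieG\) be the Lie algebras of \(H\subset G\). A \emph{holomorphic \((X,G)\)-geometry} on \(M\) consists of a holomorphic principal \(H\)-bundle \(E\to M\) and an \(H\)-equivariant holomorphic \(1\)-form \(\omega\) on \(E\) with values in \(\LieG\). The form \(\omega\) is required to be an isomorphism on every tangent space, and to restrict to the Maurer--Cartan form on the fibers.

We write \(E(U)\) for the vector bundle associated to an \(H\)-module \(U\). Then \(TM=E(\LieG/\LieH)\), and \(\omega\) induces a holomorphic connection on \(E(\LieG)\). The rational Chern classes of a bundle with a holomorphic connection on a smooth projective variety vanish \cite{Atiyah}.

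\subsection{Characters}\label{subsection:characters}

Let \(\bar H\subset\bar G\) be the identity components of the Zariski closures of \(\Ad H\subset\Ad G\) in \(\GL(\LieG)\). The preimage of \(\bar H\) has finite index in \(H\). Passing to a finite unramified cover of \(M\), we reduce \(E\) to that preimage, so that \(E(U)\) is defined for every \(\bar H\)-module \(U\).

A character of \(\bar H\) is \emph{negligible} if the linear form which it induces on \(\LieH\) extends to an \(\bar H\)-invariant linear form \(\phi\) on \(\LieG\). Restrictions of characters of \(\bar G\) are negligible. Let \(\Lambda\) be the quotient of \(\operatorname{Hom}(\bar H,\C^*)\otimes\Q\) by the span of the negligible characters. The \emph{character rank} of the model is \(\dim\Lambda\). For an \(\bar H\)-module \(U\), let \([U]\in\Lambda\) be the class of its determinant. The \emph{canonical class} of the model is
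\[
\kappa=[(\LieG/\LieH)^*].
\]
The line bundle of a negligible character has the holomorphic connection \(\phi\circ\omega\). So \([U]\mapsto c_1(E(U))\) defines a linear map \(\Lambda\to H^2(M,\Q)\), which takes \(\kappa\) to \(c_1(K_M)\).

\subsection{Flag quotients and top pieces}

Let \(S\) be the quotient of \(\bar G\) by its radical, with Lie algebra \(\LieS\) and Killing form \(\langle\,,\rangle\). A \emph{flag quotient} of the model is a variety \(S/P\), where \(P\subset S\) is a parabolic subgroup containing the image of \(\bar H\). Let \(\LieP\) be the Lie algebra of \(P\) and \(\LieU=\LieP^\perp\) its nilradical. The canonical class of the flag quotient is \([\LieU]\).

\begin{lemma}\label{lemma:onto}
The natural map \(\LieG/\LieH\to\LieS/\LieP\) is onto. Dually, \(\LieU\) is an \(\bar H\)-submodule of \((\LieG/\LieH)^*\).
\end{lemma}

\begin{proof}
Let \(N\) be the Zariski closure of \(\Ad G^0\), a normal subgroup of \(\bar G\). Since \(X\) is connected, \(G=G^0H\), and so \(\bar G=N\bar H\). The image of the Lie algebra \(\mathfrak n\) of \(N\) in \(\LieS\) is an ideal, so it is also the image of \([\mathfrak n,\mathfrak n]\). A linear Lie algebra has the same derived algebra as its algebraic hull, so \([\mathfrak n,\mathfrak n]\subset\ad\LieG\). Therefore \(\LieS\) is spanned by \(\LieP\) and the image of \(\LieG\).
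\end{proof}

Take a grading \(\LieS=\bigoplus\LieS_j\) by the rational eigenvalues of \(\ad e\), for a nonzero element \(e\in\LieS\). Suppose that \(\LieP=\LieS_{\ge0}\) defines a flag quotient. If \(k>0\) is the largest eigenvalue, we call \(\LieZ=\LieS_k\) a \emph{top piece}. We also count \(0\) as a top piece. A top piece is a \(P\)-submodule of \(\LieU\), so it gives a subbundle
\[
E(\LieZ)\subset T^*M.
\]
Gradings supported on disjoint sets of simple factors of \(\LieS\) can be rescaled to have the same largest eigenvalue. So the sum of their top pieces is again a top piece.

\begin{definition}
The model \((X,G)\) is \emph{balanced} if some top piece \(\LieZ\) satisfies
\[
[\LieZ]=\varepsilon\kappa+\sum_j c_j[U_j]
\]
with rational numbers \(\varepsilon>0\) and \(c_j\ge0\), where the \(U_j\) are quotient \(\bar H\)-modules of \((\LieG/\LieH)^*\).
\end{definition}

\section{The canonical class of the model}

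We use the following facts from geometric invariant theory; see \cite{Kempf} and \cite[section 1]{RR}. Let a semisimple group act on a vector space, and let \(v\ne0\) be a vector at which all invariant polynomials without constant term vanish.
\begin{itemize}
\item There is an optimal one-parameter subgroup \(\lambda\) driving \(v\) to zero. Its parabolic subgroup \(P\) contains the stabilizer of the line \(\C v\).
\item Let \(v_0\) be the leading term of \(v\) in the associated graded of the weight filtration of \(\lambda\). There is a homogeneous polynomial \(f\) on that graded piece with \(f(v_0)\ne0\) and \(f(pw)=\vartheta(p)f(w)\) for \(p\in P\). Here \(\vartheta\) is a positive multiple of the character dual to \(\lambda\) under the Killing form.
\end{itemize}

\begin{proposition}\label{prop:kempf}
Every model has a flag quotient \(S/P\), possibly a point, with the following property. Let \(P_1,\dots,P_r\) be the maximal parabolic subgroups containing \(P\), and let \(\LieZ_i\) be the top piece of a grading defining \(P_i\). Then
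\[
\kappa=\sum_{i=1}^r t_i[\LieZ_i]
\]
for some rational numbers \(t_i>0\).
\end{proposition}

\begin{proof}
Let \(n=\dim X\). The determinant of \((\LieG/\LieH)^*\) is an \(\bar H\)-invariant line in the \(\bar G\)-module \(\bigwedge^n\LieG^*\). Choosing a composition series, we find an irreducible \(\bar G\)-module \(U\) and a nonzero vector \(v\in U\) on which \(\bar H\) acts by that determinant.

The radical of \(\bar G\) acts on \(U\) by scalars, and the determinant of \(U\) is negligible. So we can compute \(\kappa\) with the action on \(U\) of the simply connected cover of \(S\). It is the class of the character \(\chi\) by which the preimage of the image of \(\bar H\) acts on \(v\).

If a homogeneous invariant polynomial of positive degree is nonzero at \(v\), then \(\chi\) has finite order. In that case \(\kappa=0\), and we take \(P=S\).

Otherwise take \(P\), \(f\) and \(\vartheta\) as above. Then \(P\) contains the image of \(\bar H\). Evaluating \(f\) at \(hv_0=\chi(h)v_0\) gives \(\chi^{\deg f}=\vartheta\). Since \(\vartheta\) is dual to a one-parameter subgroup defining \(P\), it is a combination, with positive coefficients, of the fundamental weights of \(P_1,\dots,P_r\). The characters of \(P_i\) form a group of rank one, and \(\det\LieZ_i\) is positive on the grading element. So \(\det\LieZ_i\) is a positive multiple of the fundamental weight of \(P_i\).
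\end{proof}

We now prove Proposition~\ref{prop:examples}.

\begin{proof}\label{proof:examples}
(1) If \(\kappa=0\), take \(\LieZ=0\). Otherwise \(\Lambda=\Q\kappa\), and by Proposition~\ref{prop:kempf} some \([\LieZ_i]\) is a positive multiple of \(\kappa\). If \(G\) and \(H\) are connected linear algebraic groups, then \(\operatorname{Pic}X\otimes\Q\) is the space of rational characters of \(H\) modulo those of \(G\), and \(\Lambda\) is a subquotient of this space.

(2) Suppose that \(\kappa=[\LieU]\) for a flag quotient \(S/P\). Let \(\alpha_1,\dots,\alpha_r\) be the simple roots whose root spaces lie in \(\LieU\), with fundamental weights \(\varpi_1,\dots,\varpi_r\). Let \(\LieU_j\subset\LieU\) be the \(P\)-submodule obtained by omitting the roots congruent to \(\alpha_j\) modulo the root lattice of the Levi factor. Let \(\beta_j\) be the sum of the omitted roots. Then \(\beta_j\) is a character of \(P\), and its class is
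\[
[\LieU]-[\LieU_j]=\kappa-[\LieU_j]=[(\LieG/\LieH)^*/\LieU_j].
\]
The product \(\langle\beta_j,\varpi_i\rangle\) is positive for \(i=j\) and zero otherwise. So the \(\beta_j\) form a basis of the rational characters of \(P\).

Choose a grading defining \(P\) which has the same largest eigenvalue on every simple factor not contained in \(\LieP\), and let \(\LieZ\) be its top piece. The weight \(\det\LieZ\) is dominant, since it is the weight of a \(P\)-invariant line in \(\bigwedge\LieS\). It is nonzero on each of those factors. Nonzero dominant weights of a simple Lie algebra have positive inner product, so \(\langle\det\LieZ,\varpi_i\rangle>0\) for all \(i\). Hence all coefficients of \(\det\LieZ\) in the basis \(\beta_j\) are positive. They remain positive when we subtract a small multiple of \(\det\LieU\).

For a flag variety, \(\LieU=(\LieG/\LieH)^*\).

(3) Take the sum of the top pieces and the smaller of the two numbers \(\varepsilon\). The canonical class of each factor is the class of a quotient of \((\LieG/\LieH)^*\), so it can be absorbed into the sum \(\sum c_j[U_j]\).
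\end{proof}

\begin{example}\label{example:unbalanced}
Let \(X\) be the total space of \(\mathcal O(a,b)\to\Proj r\times\Proj s\), with \(a,b\ge1\), and let
\[
G=(\SL_{r+1}\times\SL_{s+1})\ltimes H^0(\mathcal O(a,b)).
\]
The nonzero proper submodules of \(\LieG/\LieH\) are the fiber direction and its extensions by the tangent spaces of the two factors. Measure classes in units of the canonical classes of \(\Proj r\) and \(\Proj s\), and put \(a'=a/(r+1)\) and \(b'=b/(s+1)\). The quotients of \((\LieG/\LieH)^*\) span the cone with edges \((1+a',b')\) and \((a',1+b')\), and \(\kappa=(1+a',1+b')\) is interior to it. The nonzero top pieces have classes \((1,0)\), \((0,1)\) and \((1,1)\). So the model is balanced exactly when \(|a'-b'|<1\).
\end{example}

We will also need a form of Bott's vanishing theorem.

\begin{lemma}\label{lemma:bott}
Let \(M\) be a smooth projective variety with a holomorphic \((X,G)\)-geometry, and let \(S/P\) be a flag quotient of dimension \(q\). The line bundle \(L\to M\) of any character \(\chi\) of \(P\) has \(c_1(L)^{q+1}=0\).
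\end{lemma}

\begin{proof}
Extend the differential of \(\chi\) to a linear form \(\phi\) on \(\LieS\). The pullbacks of \(\phi\circ\omega\) by local sections of \(E\) are local holomorphic connections on \(L\). For \(p\in P\), the form \(\phi\circ\Ad p-\phi\) vanishes on \(\LieP\). So these connections differ by sections of \(E(\LieU)\subset T^*M\). Therefore \(c_1(L)\in H^1(M,T^*M)\) comes from \(H^1(M,E(\LieU))\). Its \((q+1)\)st power then comes from the cohomology of \(\bigwedge^{q+1}E(\LieU)=0\).
\end{proof}

\section{The abelian scheme}

For an abelian scheme \(\pi\colon M\to B\), let \(\mathcal E=\pi_*\Omega^1_{M/B}\) be the Hodge bundle. The Kodaira--Spencer map \(\mathcal E\otimes TB\to\mathcal E^*\) makes \(\mathcal E\oplus\mathcal E^*\) a Higgs bundle of degree zero, which is semistable for every polarization of \(B\) \cite{Simpson}. We write \(\mu\) for slope.

\begin{lemma}\label{lemma:slope}
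Suppose that \(TB\) is semistable for some polarization. Then no subsheaf \(\mathcal F\subset\mathcal E\) satisfies both \(\mu(\mathcal F)>0\) and \(\mu(\mathcal F)\ge\mu(T^*B)\).
\end{lemma}

\begin{proof}
If there is such a subsheaf, we can take it to be the maximal destabilizing one. Then \(\mathcal F\otimes TB\) is semistable of nonnegative slope, so its image \(\mathcal I\subset\mathcal E^*\) has nonnegative degree. But then \(\mathcal F\oplus\mathcal I\) is a Higgs subsheaf of positive degree.
\end{proof}

We use three results of birational geometry.
\begin{itemize}
\item A smooth projective variety without rational curves has nef canonical bundle, by Mori's cone theorem. By the abundance theorem \cite{OpenAI}, \cite[Theorem 1.1]{HJL}, this bundle is semiample.
\item If that canonical bundle is also big, then it is ample \cite{Kawamata}.
\item Let \(f\colon M\to Z\) be a fibration of a smooth projective variety without rational curves. Suppose that its general fiber is an unramified quotient of an abelian variety. Then \(M\) has a finite unramified cover on which the Stein factorization of \(f\) is an abelian scheme \cite{BC}.
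\end{itemize}

\begin{proposition}\label{prop:scheme}
Let \(M\) be a smooth projective variety without rational curves, carrying a holomorphic Cartan geometry. After passing to a finite unramified cover, \(M\) is an abelian scheme \(\pi\colon M\to B\) such that \(K_B\) is ample and \(K_M\) is the pullback of an ample line bundle on \(B\).
\end{proposition}

\begin{proof}
Let \(F\) be a general fiber of the fibration defined by a multiple of \(K_M\). Then \(c_1(F)=0\), so \(TF\) is semistable of degree zero \cite{Yau}.

The bundle \(V=E(\LieG)|_F\) has a holomorphic connection. If \(V'\subset V\) is the maximal destabilizing subsheaf, its second fundamental form \(V'\to(V/V')\otimes T^*F\) vanishes by comparison of slopes. So \(V'\) inherits a connection and has degree zero. Thus \(V\) is semistable with vanishing Chern classes. It is therefore an iterated extension of unitary flat bundles \cite[Theorem 2]{Simpson}, and so is nef.

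The quotient \(TM|_F\) of \(V\) is nef with \(c_1=0\), so its Chern classes vanish \cite{DPS}. The normal bundle of \(F\) is trivial, so \(c_2(F)=0\). By \cite{Yau}, \(F\) is an unramified quotient of an abelian variety.

We can now pass to a cover which is an abelian scheme \(\pi\colon M\to B\). We have \(K_M=\pi^*(K_B\otimes\det\mathcal E)\). Since \(B\) is finite over the canonical model of the original variety, \(K_B\otimes\det\mathcal E\) is ample.

The zero section embeds \(B\) in \(M\). So \(B\) has no rational curves, and \(K_B\) is semiample. Suppose that \(K_B\) is not big, and let \(B_0\) be a general fiber of the fibration which it defines. Then \(TB_0\) is semistable of degree zero, while \(\det\mathcal E\) is ample on \(B_0\). This contradicts Lemma~\ref{lemma:slope} for the abelian scheme over \(B_0\). So \(K_B\) is big, and hence ample.
\end{proof}

\section{Positive subbundles of the cotangent bundle}

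The next lemma comes from Demailly's proof of his integrability theorem \cite{Demailly}. We include the argument because we need a slightly different conclusion.

\begin{lemma}\label{lemma:demailly}
Let \(M\) be a compact K\"ahler manifold, \(F\subset T^*M\) a holomorphic subbundle, and \(\beta\) a smooth closed semipositive \((1,1)\)-form. If \(2\pi c_1(F)-[\beta]\) is pseudoeffective, then \(\beta\) vanishes on the annihilator \(F^\perp\subset TM\).
\end{lemma}

\begin{proof}
Let \(n=\dim M\), let \(\gamma\) be a K\"ahler form, and suppose that \(F\) has rank \(p<n\). Regard a local generator \(\theta\) of \(\det F\) as a holomorphic \(p\)-form. By hypothesis \(\det F\) has a singular metric \(|\theta|^2=e^{-\varphi}\) with \(i\partial\bar\partial\varphi\ge\beta\). The form
\[
T=i^{p^2}e^{\varphi}\,\theta\wedge\bar\theta
\]
has bounded coefficients and does not depend on the choice of \(\theta\). If \(\varphi\) is smooth, then with \(\eta=\partial\theta+\partial\varphi\wedge\theta\) we have
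\[
i\partial\bar\partial T=i^{(p+1)^2}e^{\varphi}\,\eta\wedge\bar\eta+i\partial\bar\partial\varphi\wedge T,
\]
and therefore
\[
i\partial\bar\partial T\wedge\gamma^{n-p-1}\ge\beta\wedge T\wedge\gamma^{n-p-1}.
\]
In general \(\varphi\) is locally the sum of a potential for \(\beta\) and a plurisubharmonic function. Approximating the latter by a decreasing sequence of smooth plurisubharmonic functions gives the same inequality between distributions.

The left side integrates to zero over \(M\). The right side is the trace of \(\beta|_{F^\perp}\) multiplied by a density which is positive almost everywhere. So this trace vanishes.
\end{proof}

\section{Symmetric factors}

We now prove Theorem~\ref{thm:criterion}.

\begin{proof}\label{proof:criterion}
On a compact K\"ahler--Einstein manifold of negative curvature constant, a holomorphic section of \((T^*B)^{\otimes a}\otimes(TB)^{\otimes b}\) is zero if \(a<b\) and is parallel if \(a=b\) \cite{Kobayashi}.

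The connection on \(V\) has no curvature of type \((1,1)\). So the commutator of \(\bar\partial\) and \(\nabla\) involves only the curvature of \(B\). In particular \(\bar\partial\nabla^k\iota\) is a combination of \(\iota,\nabla\iota,\dots,\nabla^{k-1}\iota\), with coefficients acting on the tensor slots only. Now \(\rho\iota\) is holomorphic, and so is zero. Hence \(\rho\nabla\iota\) is holomorphic, and so is zero. Hence \(\tau=\rho\nabla^2\iota\) is holomorphic, and so is parallel.

Suppose that \(\tau\) is symmetric in \(u,v\). We take one more derivative. Fix a vector \(\bar w\) of type \((0,1)\), and write \(R_u=R(\bar w,u)\) for the curvature endomorphism of \(TB\). The K\"ahler condition gives \(R_uv=R_vu\). The Ricci identity gives
\begin{align*}
(\bar\partial_{\bar w}\nabla\iota)(u)\,x&=\iota(x\circ R_u),\\
(\bar\partial_{\bar w}\nabla^2\iota)(u,v)\,x&\equiv\nabla\iota(v)(x\circ R_u)+\nabla\iota(u)(x\circ R_v)-\nabla\iota(R_uv)\,x,
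\end{align*}
where the second line holds modulo terms in \(\iota\). Differentiating again, modulo terms in \(\iota\) and \(\nabla\iota\),
\[
(\bar\partial_{\bar w}\nabla^3\iota)(u,u,u)\,x\equiv
3\,\nabla^2\iota(u,u)(x\circ R_u)-\nabla^2\iota(R_uu,u)\,x-2\,\nabla^2\iota(u,R_uu)\,x.
\]
The holomorphic map \(\rho\) kills the omitted terms. Therefore
\[
\Psi(\bar w)(u;x,y)=\tau(u,u;x\circ R_u,y)-\tau(R_uu,u;x,y)
\]
is a \(\bar\partial\)-exact \((0,1)\)-form with values in \(\Sym^3T^*B\otimes TB\otimes TB\).

Regard \(R\) as a \((0,1)\)-form with values in \(\Sym^2T^*B\otimes TB\). By the second Bianchi identity, \(\bar\partial^*R\) is a covariant derivative of the Ricci tensor, so it vanishes. Since \(\tau\) is parallel, \(\Psi\) is the image of \(R\) under a parallel bundle map, and so \(\bar\partial^*\Psi=0\). An exact and coclosed form on a compact manifold is zero, so \(\Psi=0\).

Suppose that a de Rham factor of the universal cover is not symmetric, and that \(\tau\) is not zero on it. The factor is not Ricci flat, so by Berger's theorem \cite[chapter 10]{Besse} its holonomy group is the full unitary group. On this factor the invariant tensor \(\tau\) must then be
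\[
\tau(u,v;x,y)=c\bigl(x(u)y(v)+x(v)y(u)\bigr)
\]
for a constant \(c\ne0\). The equation \(\Psi=0\) becomes
\[
c\bigl(x(R_uu)\,y(u)-x(u)\,y(R_uu)\bigr)=0.
\]
So \(R_uu\) is a multiple of \(u\) for every \(u\), which means that \(R_uv=\ell(u)v+\ell(v)u\) for a linear form \(\ell\). Taking the trace shows that \(\ell(u)\) is a constant multiple of the Ricci tensor evaluated on \(u\) and \(\bar w\). So the curvature of the factor is parallel, a contradiction.

Finally, a simply connected Hermitian symmetric space with negative Ricci curvature is a bounded symmetric domain.
\end{proof}

\section{From a top piece to a symmetric base}

\begin{proposition}\label{prop:key}
Let \(\pi\colon M\to B\) be as in Proposition~\ref{prop:scheme}. Suppose that, for some top piece \(\LieZ\) and some \(\varepsilon>0\), the class
\[
c_1(E(\LieZ))-\varepsilon\,c_1(K_M)
\]
is pseudoeffective. Then \(B\) is a locally symmetric variety.
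\end{proposition}

\begin{proof}
The class \(2\pi\varepsilon\,c_1(K_M)\) contains the pullback of a K\"ahler form on \(B\). By Lemma~\ref{lemma:demailly}, the annihilator of \(E(\LieZ)\) is tangent to the fibers of \(\pi\). In other words
\[
\pi^*T^*B\subset E(\LieZ)\subset T^*M.
\]
If \(\LieZ=0\), then \(B\) is a point. So suppose that \(\LieZ=\LieS_k\), for a grading with grading element \(e\).

Restrict all bundles to the zero section, and let \(V=E(\LieS)|_B\). We obtain an inclusion
\[
\iota\colon T^*B\to E(\LieZ)|_B\subset V,
\qquad
E(\LieZ)|_B\big/\iota(T^*B)\subset\mathcal E.
\]
Let \(\rho\colon V\to TB\) be the transpose of \(\iota\) for the Killing form. It vanishes on \(E(\LieS_{>-k})\).

In a local trivialization of \(E\), the connection on \(V\) is \(d+\ad a\), where \(a\) is the image in \(\LieS\) of the Cartan connection. The component of \(a\) of degree \(-k\) defines a global holomorphic map
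\[
\sigma\colon TB\to E(\LieS/\LieS_{>-k})|_B.
\]
The inclusion \(E(\LieZ)\subset T^*M\) is given by pairing with the Cartan connection, so
\begin{equation}\label{eq:pairing}
\langle\iota x,\sigma u\rangle=x(u).
\end{equation}
Each covariant derivative lowers degrees by at most \(k\), and the part which lowers them by exactly \(k\) is \(\ad\sigma\). Identify \(\LieS/\LieS_{>-k}\) with \(\LieS_{-k}\) in the trivialization. The tensor of Theorem~\ref{thm:criterion} is then
\begin{equation}\label{eq:tau}
\tau(u,v;x,y)=\bigl\langle[\sigma u,[\sigma v,\iota x]],\iota y\bigr\rangle.
\end{equation}
It is symmetric in \(u,v\), because \(\LieS_{-k}\) is abelian.

Suppose that the universal cover of \(B\) has a de Rham factor which is not symmetric. By Theorem~\ref{thm:criterion}, \(\tau\) vanishes on that factor. At some point, choose a vector \(u\) and a covector \(x\) belonging to the factor, with \(x(u)\ne0\). The holonomy group contains the scalar rotations of this factor, and \(\tau\) is parallel. So \(\tau(v,u;x,x)=0\) for \(v\) in the other factors as well. Hence
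\begin{equation}\label{eq:zero}
\tau(v,u;x,x)=0\qquad\text{for all }v\in TB.
\end{equation}

The double bracket \(\LieS_k\times(\LieS/\LieS_{>-k})\times\LieS_k\to\LieS_k\) is well defined and \(P\)-equivariant. So it gives a holomorphic bundle map
\[
T^*B\otimes TB\otimes T^*B\to E(\LieZ)|_B,
\qquad
x'\otimes u'\otimes y'\mapsto[[\iota x',\sigma u'],\iota y'].
\]
For the polarization \(K_B\), the source is semistable of slope \(\mu(T^*B)>0\), by the K\"ahler--Einstein condition. By Lemma~\ref{lemma:slope} it has no nonzero map to \(\mathcal E\). Therefore the double bracket takes values in \(\iota(T^*B)\).

Put \(N=[\iota x,\sigma u]\in\LieS_0\). We have just seen that \([N,\iota x]=\iota y\) for some covector \(y\). By \eqref{eq:pairing}, \eqref{eq:tau} and the invariance of the Killing form,
\[
y(v)=\bigl\langle[N,\iota x],\sigma v\bigr\rangle=-\tau(v,u;x,x),
\]
which vanishes by \eqref{eq:zero}. So \(N\) commutes with \(\iota x\).

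By Jacobson's lemma, a commutator of two matrices which commutes with one of them is nilpotent. So \(\ad N\) is nilpotent. It commutes with \(\ad e\), since \(N\in\LieS_0\), and therefore \(\ad N\ad e\) has trace zero. Thus
\[
0=\langle N,e\rangle=\bigl\langle\iota x,[\sigma u,e]\bigr\rangle=k\,\langle\iota x,\sigma u\rangle=k\,x(u),
\]
a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{lemma}\label{lemma:square}
Let \(\xi\) be a divisor class on a smooth projective variety \(M\), with \(\xi^2=0\) in \(H^4(M,\Q)\). Then \(\xi\) or \(-\xi\) is pseudoeffective.
\end{lemma}

\begin{proof}
We can assume that \(\xi\ne0\) and that \(n=\dim M\ge2\). Take a smooth projective modification of \(M\), with ample classes \(A_1,\dots,A_{n-1}\). Since \(\xi^2A_2\cdots A_{n-1}=0\), the Hodge index theorem gives \(\xi A_1\cdots A_{n-1}\ne0\). The sign of this number is therefore independent of the \(A_i\). Letting the \(A_i\) approach the pullback of an ample class on \(M\) shows that it is also independent of the modification. The curves \(A_1\cdots A_{n-1}\) generate the dual of the pseudoeffective cone \cite{BDPP}.
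\end{proof}

We now prove Theorem~\ref{thm:main}.

\begin{proof}\label{proof:main}
Pass to a finite cover as in subsection~\ref{subsection:characters}, and then apply Proposition~\ref{prop:scheme}. We can assume that \(B\) is not a point, so that \(c_1(K_M)\ne0\). Take \(S/P\) and \(\LieZ_1,\dots,\LieZ_r\) from Proposition~\ref{prop:kempf}, and put \(\xi_i=c_1(E(\LieZ_i))\). Then
\begin{equation}\label{eq:K}
c_1(K_M)=\sum t_i\xi_i,\qquad t_i>0.
\end{equation}
In each case we verify the hypothesis of Proposition~\ref{prop:key}. Note that it holds whenever all of the \(\xi_i\) lie on one line, since one of them is then a positive multiple of \(c_1(K_M)\).

\emph{Case \eqref{case:balanced}.} When \(K_M\) is pseudoeffective, every torsion-free quotient of \(T^*M\) has pseudoeffective determinant \cite{CP}. With the notation of the definition of a balanced model,
\[
c_1(E(\LieZ))-\varepsilon\,c_1(K_M)=\sum c_j\,c_1(E(U_j))
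\]
is therefore pseudoeffective.

\emph{Case \eqref{case:picard}.} On a fiber \(F\) of \(\pi\), the bundle \(TM|_F\) is an extension of trivial bundles, so its quotients \(E(\LieZ_i)^*|_F\) are nef. Since \(K_M|_F\) is trivial, \eqref{eq:K} shows that each \(\det E(\LieZ_i)|_F\) is numerically trivial. This line bundle lies in an exterior power of \(T^*M|_F\), which is an iterated extension of trivial line bundles. So it has a nonzero map to \(\mathcal O_F\), and is trivial. Hence \(\det E(\LieZ_i)\) is pulled back from \(B\). Since \(B\) has Picard number one, the \(\xi_i\) lie on one line.

\emph{Case \eqref{case:sl2}.} By Lemma~\ref{lemma:onto}, a Levi subalgebra of \(\LieG\) acts transitively on \(S/P\). So \(S/P\) is a product of projective lines, and the \(\LieZ_i\) lie in distinct simple factors of \(\LieS\). Lemma~\ref{lemma:bott}, applied to \(S/P_i=\Proj1\), gives \(\xi_i^2=0\). By Lemma~\ref{lemma:square}, \(\xi_i\) or \(-\xi_i\) is pseudoeffective. Let \(\LieZ\) be the sum of those \(\LieZ_i\) for which \(\xi_i\) is pseudoeffective. By \eqref{eq:K}, this top piece satisfies the hypothesis with \(\varepsilon=1/\max t_i\).

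\emph{Case \eqref{case:low}.} If \(\dim S/P=\dim M\), then \(\LieU=(\LieG/\LieH)^*\), and the model is balanced by Proposition~\ref{prop:examples}. This happens when \(M\) has general type, by \eqref{eq:K} and Lemma~\ref{lemma:bott}, because the top power of \(c_1(K_M)\) is then nonzero.

If \(\dim S/P<\dim M\le3\), then \(S/P\) is \(\Proj2\) or a product of projective lines. For \(\Proj2\) we have \(r=1\), so the \(\xi_i\) lie on one line. For a product of projective lines the argument of case~\eqref{case:sl2} applies.
\end{proof}

We now prove Corollary~\ref{cor:cover}.

\begin{proof}\label{proof:cover}
By \cite[Theorem 2]{BM16}, the geometry drops along a holomorphic bundle of flag varieties \(M\to M'\). The base \(M'\) is projective, has no rational curves, and carries a geometry with structure group \(H'\supset H\).

We claim that a finite cover of \(M'\) is an abelian scheme over a locally symmetric variety \(B\). Under the first hypothesis this is Theorem~\ref{thm:main}. Suppose instead that \((X,G)\) has character rank at most one. After passing to finite covers, the classes \(\xi_i\) of \(M'\) pull back to \(M\) as classes of characters of \(\bar H\). Pullback is injective, so the \(\xi_i\) lie on one line, and the proof of Theorem~\ref{thm:main} applies.

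The fiberwise exponential map identifies the universal cover of \(M'\) with the pullback of \(\mathcal E^*\) to the universal cover of \(B\). By Grauert's Oka principle, holomorphic principal bundles over a contractible Stein manifold are trivial. So the universal cover of \(M'\) is the product of a bounded symmetric domain and a vector space. For the same reason, the bundle of flag varieties becomes trivial over it.
\end{proof}

\section{Relation to the literature}

Kobayashi and Ochiai \cite{KO80,KO81} classified the compact K\"ahler--Einstein manifolds carrying structures modelled on irreducible compact Hermitian symmetric spaces. Jahnke and Radloff \cite{JR15} showed that abelian schemes over Shimura curves also occur, and classified the projective manifolds with flat projective connections. They reduce to abelian schemes in \cite{JR15,JRq}, and Proposition~\ref{prop:scheme} follows their pattern.

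For general models, Biswas and McKay treated varieties with trivial canonical class in \cite{BM10}. In \cite{BM24} they showed that a flat geometry with an algebraic model gives, after dropping and a finite cover, a tower of abelian fibrations over a base with ample canonical bundle. They do not identify that base.

The closest earlier work is that of McKay \cite{McKay}, who classified parabolic geometries on varieties of general type. Assuming abundance, he reduced the other parabolic geometries to abelian schemes over a base with ample canonical bundle, and left that case open. He already combines Demailly's theorem with the pseudoeffectivity of quotients of the cotangent bundle, using root computations like those in Proposition~\ref{prop:examples}(2). The definition of a balanced model abstracts that idea.

The use of instability flags to turn a tensor into a reduction to a parabolic subgroup is due to Bogomolov \cite{Bogomolov} and to Ramanan and Ramanathan \cite{RR}. Lemma~\ref{lemma:demailly} is a form of Bogomolov's vanishing theorem \cite{Bogomolov}.

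Lemma~\ref{lemma:slope} is a weak Arakelov inequality. Theorem~\ref{thm:criterion} plays the role of the Arakelov equalities of Viehweg and Zuo \cite{VZ}, who also decompose the cotangent bundle by holonomy. Their results concern variations of Hodge structure, while Theorem~\ref{thm:criterion} allows a curved connection.

\end{document}
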